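\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\title{Sharp Minkowski inequalities without mean-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove two sharp lower bounds for the mean curvature of a domain $K\subseteq\R^n$, $n\ge3$, with no assumption on its sign.

If the normal to $\partial K$ stays within distance $\eps\le\frac12$ of a radial unit field, then
\[
\int_{\partial K}H+\min\{1,5\eps\}\int_{\partial K}H^-
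\]
is at least the total mean curvature of the ball with the same perimeter. In particular the Minkowski inequality with $H^+$ holds for these domains. This solves a problem left open by Glaudo, with a threshold independent of the dimension. A bound on the slope is necessary: for $n\ge4$ the inequality with $H^+$ fails for star-shaped domains, with any positive constant.

Among arbitrary domains of given perimeter, we show that balls minimize $\int_{\partial K}|H|^p$ for every $p\ge p_n$, where $p_n<2$ is explicit and tends to $1$ as $n\to\infty$. The endpoint $p=1$ remains open for $n\ge4$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
A \emph{domain} is a nonempty bounded open set $K\subseteq\R^n$, $n\ge3$, with smooth boundary. We write $\nu$ for its outer normal and $H$ for the sum of its principal curvatures. Let
\[
\M(t)=(n-1)\Per(B_1)^{\frac1{n-1}}\,t^{\frac{n-2}{n-1}}
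\]
be the total mean curvature of a ball with perimeter $t$. For convex $K$, the Minkowski inequality reads
\begin{equation}\label{eq:mink}
\int_{\partial K}H\ge\M(\Per(K)).
\end{equation}
It is a long-standing question whether $H\ge0$ suffices and, more generally, whether \eqref{eq:mink} holds for all domains with $|H|$ in place of $H$. The closest known results are the following.
\begin{itemize}
\item Inequality \eqref{eq:mink} holds for star-shaped domains with $H\ge0$ \cite{GL}, and for outward-minimizing domains (Huisken; see \cite{AFM}).
\item It fails for some domains arbitrarily $C^1$-close to a ball \cite{Gla}, and even for some that are close in $C^1\cap W^{2,p}$ \cite{CEK}.
\item For small $C^1$-perturbations of a ball, Glaudo \cite{Gla} proved the sharp inequality with the nuclear norm of the second fundamental form in place of $H$. With $H^+$ he obtained an almost sharp constant, and the sharp one under axial symmetry. He left the general sharp statement open. See \cite{WY} for higher curvatures.
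\item For $n=3$, the inequality with $|H|$ was recently proved for all domains by Li and Li \cite{LL}, Fogagnolo and Mazzieri \cite{FM}, and Luo and Wei \cite{LW}.
\item In higher dimensions and for arbitrary domains, $\int|H|$ is bounded below with a non-sharp constant \cite{MS,Bre}. The sharp bound for $\int|H|^p$ is known for $p\ge2$ \cite{CM}.
\end{itemize}

\subsection{Results}
As in \cite{Gla}, a domain $K$ is a \emph{$C^1$ $\eps$-perturbation of a ball} if there is $\bar x\notin\partial K$ such that
\begin{equation}\label{eq:pert}
\Big|\nu(x)-\frac{x-\bar x}{|x-\bar x|}\Big|\le\eps\qquad\text{for all }x\in\partial K.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $0<\eps\le\frac12$. Every $C^1$ $\eps$-perturbation of a ball $K\subseteq\R^n$ satisfies
\begin{equation}\label{eq:main}
\int_{\partial K}H+\min\{1,5\eps\}\int_{\partial K}H^-\ge\M(\Per(K)),
\end{equation}
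with equality only for balls. In particular $\int_{\partial K}H^+\ge\M(\Per(K))$.
\end{theorem}

The last assertion is the statement left open in \cite{Gla}. Inequality \eqref{eq:main} says more: near the ball, a vanishing fraction of $\int H^-$ is enough to repair \eqref{eq:mink}. For $\eps=\frac12$ the domains need not be close to a ball, since the largest distance from $\bar x$ to $\partial K$ can exceed five times the smallest. For $n\ge4$ the hypothesis cannot be weakened to star-shapedness (Proposition~\ref{prop:counter}).

The stability theorem of \cite{Gla}, proved there for $n\ge4$ and small $\eps$, now follows in every dimension.

\begin{corollary}\label{cor:stab}
For $n\ge3$ there is $c(n)>0$ such that every $C^1$ $\frac12$-perturbation of a ball satisfies, for some $y\in\R^n$,
\[
\frac{\big(\int_{\partial K}H^+\big)^{\frac1{n-2}}}{|K|^{\frac1n}}
-\frac{\big((n-1)\Per(B_1)\big)^{\frac1{n-2}}}{|B_1|^{\frac1n}}
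\ge c(n)\fint_{\partial K}\Big|\nu-\frac{x-y}{|x-y|}\Big|^2 .
\]
\end{corollary}

Our second theorem makes no assumption on the domain, at the price of an exponent larger than $1$. Set
\[
p_n=\frac{2n-2}{2n-1}\,(2n)^{\frac1{n-1}} .
\]
Then $p_n<2$ for all $n\ge3$, and $p_n=1+O\big(\frac{\log n}n\big)$.

\begin{theorem}\label{thm:Lp}
Let $n\ge3$ and $p\ge p_n$. Every domain $K\subseteq\R^n$ satisfies
\begin{equation}\label{eq:Lp}
\Big(\fint_{\partial K}|H|^p\Big)^{\frac1p}\ge(n-1)\Big(\frac{\Per(B_1)}{\Per(K)}\Big)^{\frac1{n-1}},
\end{equation}
with equality only for balls.
\end{theorem}

Thus, for each $p>1$, the sharp inequality holds in all sufficiently large dimensions. The case $p=1$ of \eqref{eq:Lp} is the question recalled above. We do not settle it: for $n\ge4$, the Minkowski inequality for general mean-convex domains remains open.

\subsection{Outline of the proofs}
For Theorem~\ref{thm:main} we compare $K$ with a star-shaped, mean-convex envelope $K^*\supseteq K$, whose boundary is minimal away from $\partial K$. The inequality of Guan and Li applies to $K^*$. It remains to pay for the \emph{hidden area} $\Per(K)-\Per(K^*)$ with the curvature of $\partial K\setminus\partial K^*$.

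This splitting is the one used in $\R^3$ in \cite{FM,LW}, where the hidden area is estimated by the first variation under dilations. That estimate alone reaches only $\eps$ of order $1/n$, and only the functional $\int H^+$.

We multiply the dilation field by a function of the radial gap between $\partial K$ and $\partial K^*$, in the spirit of Stampacchia's truncation method. The resulting identities contain no second derivatives on their right-hand sides. Two well-chosen multipliers improve the dilation estimate by a factor of order $\eps^2$, uniformly in $n$ (Proposition~\ref{prop:hidden}).

Theorem~\ref{thm:Lp} uses the Alexandrov--Bakelman--Pucci argument on submanifolds, due to Brendle \cite{Bre}. The new point is the choice of the Poisson equation, which makes round spheres, rather than flat discs, the equality case.

\subsection{Structure of the paper}
Section~\ref{sec:not} fixes the notation. Section~\ref{sec:graphs} contains the identities for two radial graphs and the construction of the envelope. The hidden area is estimated in Section~\ref{sec:hidden}, and the theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:open} explains where the arguments stop. The counterexample is in Appendix~\ref{app}.

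\section{Notation}\label{sec:not}
We set $m=n-1$ and $\sigma=\Per(B_1)$, so that $\M(t)=m\sigma^{1/m}t^{(m-1)/m}$. For a real number $t$ we write $t^\pm=\max\{\pm t,0\}$. Integrals with no domain indicated are over $\Sp$. The symbol $\lesssim$ hides a constant depending only on $n$.

For $u\colon\Sp\to\R$ let $K_u=\{rz:\ z\in\Sp,\ 0\le r<e^{u(z)}\}$, and set
\[
w=e^{mu},\qquad W=\sqrt{1+|\nabla u|^2},\qquad h=h[u]=\frac1W-\frac1m\dv\frac{\nabla u}W .
\]
A star marks the same quantities for a second function $u^*$.

\section{Comparing two radial graphs}\label{sec:graphs}
At the point $x=e^{u(z)}z$ of $\partial K_u$, the usual formulas for radial graphs are
\[
\nu=\frac{z-\nabla u}W,\qquad d\mathcal H^m=wW\,dz,\qquad\langle x,\nu\rangle=\frac{e^u}W,\qquad H=me^{-u}h .
\]
In particular
\begin{equation}\label{eq:weight}
H\langle x,\nu\rangle\,d\mathcal H^m=m\,hw\,dz .
\end{equation}

\begin{lemma}\label{lem:id}
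Let $u,u^*\in W^{2,s}(\Sp)$ with $s>m$, and put
\[
\phi=m(u^*-u),\qquad q=W^*/W,\qquad c=\langle\nu,\nu^*\rangle .
\]
For every continuous, piecewise $C^1$ function $f$, evaluated at $\phi$,
\begin{align}
\int h^*wf&=\int wW\,\big[fc+f'(q-c)\big],\label{eq:id1}\\
\int(h-h^*)wf&=\int wW\,(1-c)\big[f-(1+q)f'\big].\label{eq:id2}
\end{align}
Moreover,
\begin{equation}\label{eq:qc}
|q-c|\le|\nabla u^*|\sqrt{1-c^2}.
\end{equation}
\end{lemma}
\begin{proof}
The function $\zeta=wf(\phi)$ is Lipschitz, with
\[
\nabla\zeta=mw\big[f\nabla u+f'(\nabla u^*-\nabla u)\big]\quad\text{a.e.}
\]
Almost everywhere on a level set of $\phi$ we have $\nabla u^*=\nabla u$ and $q=c=1$, so the values of $f'$ at its corners play no role. Integrating by parts and using $1+\nabla u\cdot\nabla u^*=WW^*c$, we get
\[
\int h^*\zeta=\int\frac\zeta{W^*}+\frac{\nabla u^*\cdot\nabla\zeta}{mW^*}=\int w\big[fWc+f'(W^*-Wc)\big],
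\]
which is \eqref{eq:id1}. In the same way,
\[
\int h\zeta=\int w\big[fW+f'(W^*c-W)\big].
\]
Subtracting gives \eqref{eq:id2}.

Finally, $q-c=W^*\langle\nu-c\nu^*,z\rangle$. The vector $\nu-c\nu^*$ is orthogonal to $\nu^*$ and has length $\sqrt{1-c^2}$. The component of $z$ orthogonal to $\nu^*$ has length $|\nabla u^*|/W^*$. This proves \eqref{eq:qc}.
\end{proof}

We use the following theorem of Guan and Li \cite[Theorem 2]{GL}: \emph{a smooth star-shaped domain with $H\ge0$ satisfies \eqref{eq:mink}, with equality only if it is a ball.}

\begin{lemma}\label{lem:env}
Let $u\in C^\infty(\Sp)$ with $|\nabla u|\le L$. There is a function $u^*$, in $W^{2,s}(\Sp)$ for all $s<\infty$, with the following properties.
\begin{enumerate}
\item $u^*\ge u$ and $|\nabla u^*|\le L$.
\item $h^*=0$ a.e.\ on $D=\{u^*>u\}$, and $h^*=h\ge0$ a.e.\ on $\Sp\setminus D$.
\item If $\Gamma\subseteq\partial K_u$ is the part lying over $\Sp\setminus D$, then $\int_\Gamma H\ge\M(\Per(K_{u^*}))$.
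\end{enumerate}
\end{lemma}
\begin{proof}
For $\delta\in(0,1)$ consider the equation
\begin{equation}\label{eq:pen}
h[u_\delta]=e^{(u-u_\delta)/\delta}.
\end{equation}
By ellipticity, $h[a]\ge h[b]$ at any maximum point of $a-b$. We apply this three times to a smooth solution.

At a maximum point of $u-u_\delta$ we have $h[u_\delta]\le\Lambda:=\max h[u]$. Hence, everywhere,
\begin{equation}\label{eq:bounds}
0<h[u_\delta]\le\Lambda,\qquad u_\delta\ge u-\delta\log\Lambda .
\end{equation}
At a maximum point of $u_\delta$ we have $h[u_\delta]\ge1$, so $u_\delta\le\max u$.

Let $Q$ be a rotation that moves each point of $\Sp$ by at most $t$. At a maximum point of $u_\delta\circ Q-u_\delta$, equation \eqref{eq:pen} gives
\[
u_\delta\circ Q-u_\delta\le u\circ Q-u\le Lt .
\]
Any two points at distance $t$ are related by such a rotation, so $|\nabla u_\delta|\le L$.

The equation is therefore uniformly elliptic, in divergence form, with a bounded right-hand side. By \cite[Theorems 13.1 and 9.11]{GT}, $u_\delta$ is bounded in $C^{1,\alpha}$ and in every $W^{2,s}$, uniformly in $\delta$. For fixed $\delta$, Schauder theory bounds all higher derivatives.

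The same estimates hold with $\tau u$ in place of $u$, uniformly in $\tau\in[0,1]$. For $\tau=0$ the zero function is a solution. The linearized operator has a strictly positive zeroth-order coefficient and is invertible. The continuity method thus provides a smooth solution of \eqref{eq:pen}.

Along a sequence $\delta\to0$, the functions $u_\delta$ converge to some $u^*$, in $C^1$ and weakly in every $W^{2,s}$. Property (1) follows. Also $h[u_\delta]\rightharpoonup h^*$, so $h^*\ge0$. By \eqref{eq:pen}, $h[u_\delta]\to0$ locally uniformly in $D$. On $\Sp\setminus D$, the first and second derivatives of $u^*$ and $u$ agree almost everywhere. This proves (2).

By \eqref{eq:bounds}, the theorem of Guan and Li applies to $K_{u_\delta}$:
\[
m\int h[u_\delta]\,e^{(m-1)u_\delta}\sqrt{1+|\nabla u_\delta|^2}\ge\M(\Per(K_{u_\delta})).
\]
The factor $h[u_\delta]$ converges weakly and the other factors converge uniformly. By (2), the limit of the left-hand side is $\int_\Gamma H$, which proves (3).
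\end{proof}

\section{Controlling the hidden area}\label{sec:hidden}
\begin{proposition}\label{prop:hidden}
Let $0<\theta<\frac\pi2$ and $L=\tan\theta$. Let $u$, $u^*$ and $D$ be as in Lemma~\ref{lem:env}, and set
\[
X=\int_Dh^+w,\qquad Y=\int_Dh^-w,\qquad\kappa=\sec\theta\,\tan\theta\,\sqrt{2(\sec\theta-1)} .
\]
Then
\begin{equation}\label{eq:hidden}
0\le\Per(K_u)-\Per(K_{u^*})=X-Y\le\kappa X .
\end{equation}
\end{proposition}
\begin{proof}
Write $P=\Per(K_u)$ and $P^*=\Per(K_{u^*})$. Integration by parts gives $P=\int hw$ and $P^*=\int h^*w^*$. Since $h^*$ vanishes almost everywhere on $\{\phi>0\}$,
\begin{equation}\label{eq:Pstar}
P^*=\int h^*w\,\beta(\phi)\qquad\text{whenever }\beta(0)=1 .
\end{equation}
Taking $\beta\equiv1$, we obtain $P-P^*=\int(h-h^*)w=X-Y$. This is nonnegative by \eqref{eq:id2} with $f\equiv1$.

For the upper bound, let $\phi_0=L\sqrt{2(\sec\theta-1)}$ and define, for $\phi\ge0$,
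\[
\psi(\phi)=\sec\theta\,(\phi_0-\phi)^+,\qquad
\beta(\phi)=\begin{cases}1+\dfrac{\phi^2}{2L^2}&\text{if }\phi\le\phi_0,\\[2mm]
\sec\theta\;e^{\phi-\phi_0}&\text{if }\phi\ge\phi_0 .\end{cases}
\]
Both functions are continuous, and $0\le\psi\le\kappa$. We add \eqref{eq:id2} with $f=\psi$ to \eqref{eq:id1} with $f=\beta$. By \eqref{eq:Pstar},
\begin{equation}\label{eq:sum}
\int_Dhw\,\psi(\phi)+P^*=\int wW\,F,
\end{equation}
where
\[
F=(1-c)\big[\psi-(1+q)\psi'\big]+\beta c+\beta'(q-c).
\]
We claim that $F\ge1$ almost everywhere. Note that $q\ge1/W\ge\cos\theta$.

Where $\phi>\phi_0$, we have $\psi=\psi'=0$ and $\beta'=\beta$. Hence $F=\beta q\ge1$.

Where $\phi<\phi_0$, we have $\beta\le\sec\theta$, so
\[
\psi-(1+q)\psi'\ge(1+\cos\theta)\sec\theta\ge1+\beta .
\]
Using \eqref{eq:qc} and $1-c\ge\frac12(1-c^2)$, we obtain
\[
F\ge(1-c)+\beta-\frac\phi L\sqrt{1-c^2}\ge1+\frac12\Big(\sqrt{1-c^2}-\frac\phi L\Big)^2\ge1 .
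\]

Almost everywhere on $\{\phi=\phi_0\}$ we have $q=c=1$ and $F=\sec\theta$. The claim is proved.

The right-hand side of \eqref{eq:sum} is therefore at least $P$, while the left-hand side is at most $\kappa X+P^*$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translate so that $\bar x=0$, and define $\theta$ by $\cos\theta=1-\eps^2/2$. By \eqref{eq:pert}, $\langle x,\nu\rangle\ge|x|\cos\theta>0$ on $\partial K$. A ray from the origin can thus cross $\partial K$ only transversally and outwards. It follows that $0\in K$ and that $K=K_u$ for a smooth function $u$ with $|\nabla u|\le L:=\tan\theta$.

We keep the notation of Lemma~\ref{lem:env} and Proposition~\ref{prop:hidden}, and set
\[
R=\max e^u,\qquad k=e^{\pi L/2},\qquad\eta=(1-5\eps)^+ .
\]
The left-hand side of \eqref{eq:main} equals $\int_{\partial K}(H^+-\eta H^-)$.

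\emph{Step 1: the constants.} Since $\cos\theta\ge\frac78$, $\sin\theta\le\eps$ and $2(\sec\theta-1)=\eps^2\sec\theta$, we have
\[
L\le\tfrac87\eps,\qquad\kappa\le\big(\tfrac87\big)^{5/2}\eps^2\le\tfrac75\eps^2,\qquad k\le e^{2\pi/7}<\tfrac52 .
\]
In particular $k\kappa\le\frac72\eps^2<1$. We claim that
\begin{equation}\label{eq:const}
1-\eta k^2\sec\theta\ge k\kappa .
\end{equation}
If $\eps\ge\frac15$, then $\eta=0$ and this has just been proved. If $\eps<\frac15$, then
\[
(1-k\kappa)\,k^{-2}\cos\theta\ge1-\tfrac72\eps^2-\pi L-\tfrac12\eps^2\ge1-\tfrac{8\pi}7\eps-4\eps^2\ge\eta,
\]
which is \eqref{eq:const}.

\emph{Step 2: the curvature away from the contact set.} The oscillation of $u$ is at most $\pi L$. Hence
\[
Rk^{-2}\cos\theta\le\langle x,\nu\rangle\le R\qquad\text{on }\partial K .
\]
Using \eqref{eq:weight}, then $Y\le X$, and then \eqref{eq:const}, we get
\[
\int_{\partial K\setminus\Gamma}(H^+-\eta H^-)\ge\frac mR\big(X-\eta k^2\sec\theta\,Y\big)\ge\frac{mk\kappa}R\,X .
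\]
On $\Gamma$ we have $H\ge0$ almost everywhere. By Lemma~\ref{lem:env}(3),
\begin{equation}\label{eq:lower}
\int_{\partial K}(H^+-\eta H^-)\ge\M(P^*)+\frac{mk\kappa}R\,X .
\end{equation}

\emph{Step 3: conclusion.} The average distance on $\Sp$ from a given point is $\pi/2$, so $\fint u\ge\log R-\pi L/2$. By Jensen's inequality,
\[
P^*\ge\int e^{mu}\ge\sigma(R/k)^m .
\]
Therefore $\M'(P^*)=(m-1)(\sigma/P^*)^{1/m}\le(m-1)k/R$. The concavity of $\M$ and \eqref{eq:hidden} give
\[
\M(P)\le\M(P^*)+\frac{(m-1)k\kappa}R\,X .
\]
Comparing with \eqref{eq:lower}, we conclude that
\[
\int_{\partial K}(H^+-\eta H^-)-\M(P)\ge\frac{k\kappa}R\,X\ge0 .
\]

If equality holds in \eqref{eq:main}, then $X=0$, and so $Y=0$. Thus $H\ge0$ on all of $\partial K$, and $K$ is a ball by the equality case in the theorem of Guan and Li.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
Scale so that $|K|=|B_1|$, and write $\Per(K)=\sigma s^m$ with $s\ge1$. By Theorem~\ref{thm:main}, $\int_{\partial K}H^+\ge m\sigma s^{n-2}$. The left-hand side of the claimed inequality is thus at least a dimensional multiple of $s-1$.

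The strong isoperimetric inequality of Fusco and Julin \cite{FJ} states that, when $|K|=|B_1|$, there is $y\in\R^n$ with
\[
\int_{\partial K}\Big|\nu-\frac{x-y}{|x-y|}\Big|^2\lesssim\Per(K)-\Per(B_1).
\]
After dividing by $\Per(K)$, the right-hand side becomes $1-s^{-m}\le m(s-1)$.
\end{proof}

Theorem~\ref{thm:Lp} rests on an inequality in one variable.

\begin{lemma}\label{lem:one}
Let $p\ge p_n$ and $a(t)=\frac m{np}(1-t^p)$. For every $t\ge0$,
\[
J(t):=n\int_{-1}^1\big((a(t)+ty)^+\big)^m\,dy\le1,
\]
and the inequality is strict unless $t=1$.
\end{lemma}
\begin{proof}
We have the two bounds
\begin{equation}\label{eq:J}
J(t)\le2n\big((a(t)+t)^+\big)^m,\qquad J(t)\le\frac{\big((a(t)+t)^+\big)^n}t .
\end{equation}
Let $\tau=(2n)^{-1/m}$ and $t_1=\tau^n=\tau/(2n)$. The condition $p\ge p_n$ is equivalent to $a(0)\le\tau-t_1$. For $t\le t_1$ we therefore have $a(t)+t<\tau$, and the first bound in \eqref{eq:J} gives $J(t)<1$.

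For $t\ge t_1$, by the second bound it is enough to study the sign of
\[
g(t)=t^{1/n}-t-a(t).
\]
We have $g(t_1)>0$, $g(1)=g'(1)=0$, and
\[
g''(t)=\frac mn\,t^{\frac1n-2}\Big((p-1)\,t^{p-\frac1n}-\frac1n\Big).
\]
From $(2n)^{1/m}\ge1+\frac{\log(2n)}m$ we get $p-1\ge\frac{2\log(2n)-1}{2n-1}>\frac1n$. So there is $t_2<1$ such that $g$ is strictly concave on $(0,t_2]$ and strictly convex on $[t_2,\infty)$.

By convexity, $g>0$ on $[t_2,\infty)\setminus\{1\}$. If $t_1<t_2$, then $g>0$ also on $[t_1,t_2]$, by concavity. Hence $J(t)<1$ for $t\ge t_1$ with $t\ne1$, and $J(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Let $\Sigma$ be a connected component of $\partial K$, with area $|\Sigma|$ and second fundamental form $A=d\nu$. Set
\[
\lambda=\Big(\fint_\Sigma|H|^p\Big)^{1/p}>0,\qquad t=|H|/\lambda .
\]
The function $a(t)$ is Lipschitz on $\Sigma$ and has zero average. Hence there is $f\in C^{2,\alpha}(\Sigma)$ with $\Delta_\Sigma f=\lambda\,a(t)$. Define
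\[
\Phi\colon\Sigma\times(-1,1)\to\R^n,\qquad\Phi(x,y)=\nabla f(x)+y\,\nu(x).
\]
The Jacobian of $\Phi$ is $|\det(\nabla^2f+yA)|$.

Given $\xi\in B_1$, let $x$ minimize $f(x)-\langle\xi,x\rangle$ on $\Sigma$, and put $y=\langle\xi,\nu(x)\rangle$. Then $\Phi(x,y)=\xi$ and $\nabla^2f+yA\ge0$ at $x$. So $B_1$ is covered by the image of the set where this matrix is nonnegative.

By the area formula and the arithmetic--geometric mean inequality,
\[
|B_1|\le\int_\Sigma\int_{-1}^1\Big(\frac{(\Delta_\Sigma f+yH)^+}m\Big)^m dy
=\frac1n\Big(\frac\lambda m\Big)^m\int_\Sigma J(t).
\]
In the last step, the symmetry $y\mapsto-y$ allowed us to replace $H$ by $|H|$. Since $n|B_1|=\sigma$, Lemma~\ref{lem:one} yields
\[
\lambda\ge m\Big(\frac\sigma{|\Sigma|}\Big)^{1/m}\ge m\Big(\frac\sigma{\Per(K)}\Big)^{1/m}.
\]
Averaging the $p$-th powers over the components gives \eqref{eq:Lp}.

If equality holds, then $\partial K$ is connected and $J(t)\equiv1$. Hence $t\equiv1$ and $H$ is constant, so $K$ is a ball by Alexandrov's theorem.
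\end{proof}

\section{The statement that remains open}\label{sec:open}
Both theorems are steps towards the following conjecture, which is a theorem for $n=3$ \cite{LL,FM,LW}.

\begin{conjecture}
For $n\ge4$, every domain $K\subseteq\R^n$ satisfies $\int_{\partial K}|H|\ge\M(\Per(K))$.
\end{conjecture}

Neither of our arguments reaches it. Proposition~\ref{prop:hidden} controls the hidden area by $H^+$ alone. The example in Appendix~\ref{app} shows that, for steep walls, $H^+$ is not enough and the negative curvature must be used. We do not know the conjecture even for all star-shaped domains.

In Lemma~\ref{lem:one}, the choice $p=1$ gives $J(0)=2n(1-\frac1n)^{n-1}>1$. The pointwise inequality thus fails on minimal parts of the boundary. Theorem~\ref{thm:main} handles such parts through the envelope, and Theorem~\ref{thm:Lp} through the strict convexity of $t^p$. A proof of the conjecture would have to treat steep minimal sheets hidden inside the envelope with neither advantage.

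\appendix
\section{Necessity of a slope bound}\label{app}
\begin{proposition}\label{prop:counter}
For $n\ge4$,
\[
\inf_{u\in C^\infty(\Sp)}\ \frac{\int_{\partial K_u}H^+}{\M(\Per(K_u))}=0 .
\]
\end{proposition}
\begin{proof}
Fix a small $\delta>0$. Let $E\subseteq\Sp$ be a geodesic ball of radius $\delta$ from which finitely many disjoint closed geodesic balls, contained in its interior, have been removed. For small $s$ there is room for about $(\delta/s)^m$ holes of radius $s$, with total boundary area of order $\delta^m/s$. We may therefore choose the holes so that
\[
\delta^{m-2}\le\mathcal H^{m-1}(\partial E)\lesssim\delta^{m-2}.
\]

Let $d$ be the signed distance from $\partial E$, positive in $E$. Then $\Delta d>0$ on the boundaries of the holes, and $\Delta d=-(m-1)\cot\delta$ on the outer boundary. Hence $\int_{\partial E}(\Delta d)^-\lesssim\delta^{m-2}$.

Choose a smooth nondecreasing function $\chi$ with $\chi=\log\delta$ on $(-\infty,-1]$ and $\chi=0$ on $[1,\infty)$, whose derivative first increases and then decreases. For small $t>0$ the function $u=\chi(d/t)$ is smooth. With primes denoting derivatives in $d$, the formulas of Section~\ref{sec:graphs} give
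\[
H\,d\mathcal H^m=e^{(m-1)u}\Big(m-\frac{u''}{1+(u')^2}-u'\Delta d\Big)\,dz .
\]
Across the layer $\{|d|\le t\}$, the one-dimensional integrals in the variable $d$ satisfy
\[
\int\frac{(u'')^-}{1+(u')^2}\le\frac\pi2,\qquad\int e^{(m-1)u}u'\le\frac1{m-1},\qquad\int e^{mu}u'=\frac{1-\delta^m}m .
\]
Letting $t\to0$ with $E$ fixed, we obtain
\[
\limsup_{t\to0}\int_{\partial K_u}H^+\lesssim\mathcal H^m(E)+\delta^{m-1}+\mathcal H^{m-1}(\partial E)+\int_{\partial E}(\Delta d)^-\lesssim\delta^{m-2}
\]
and
\[
\liminf_{t\to0}\Per(K_u)\ge\frac{1-\delta^m}m\,\mathcal H^{m-1}(\partial E)\gtrsim\delta^{m-2}.
\]
For small $t$, the quotient in the statement is thus $\lesssim\delta^{(m-2)/m}$. Since $m\ge3$, this tends to $0$ with $\delta$.
\end{proof}

\end{document}
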